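\documentclass[10pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{TOA}{Two Over All Theorem}
\newtheorem*{TOT}{Two Over Two Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\corank}{corank}
\newcommand\A{\mathscr A}
\newcommand\FS{\mathcal{FS}}
\newcommand\from{\colon}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\TOAT{\emph{Two Over All Theorem}}
\newcommand\TOTL{\emph{Two Over Two Lemma}}

\title{Relative Free Splitting Complexes:\\ A Short Proof of the Two Over All Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TOAT\ of Handel and Mosher says that under a foldable map between free splittings of a group $\Gamma$ relative to a free factor system~$\A$, two natural edges of the domain cross every natural edge orbit of the range a number of times exponential in the distance between the splittings. We give a short, self-contained proof in full generality. A halving argument reduces the theorem to a statement about just two natural edges of the range, which we prove by folding onto splittings with one or two edge orbits. We also show that the growth rate can be taken independent of $\Gamma$ and~$\A$.
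\end{abstract}

\section{Introduction}

\noindent\textbf{Growth along fold paths.}
Progress in the curve complex of a surface forces exponential stretching: Masur and Minsky showed that the projection from Teichm\"uller space to the curve complex is coarsely Lipschitz \cite{MM}. For the free splitting complex $\FS(\Gamma;\A)$ of a group $\Gamma$ relative to a free factor system~$\A$, Handel and Mosher found the following combinatorial form of this principle. The terminology is reviewed in Section~\ref{SecStating}.

\begin{TOA}[{\cite{HM2}}]
There is an integer $\Delta$, depending only on $\abs{\A}$ and $\corank(\A)$, with the following property. Let $f \from S \to T$ be a foldable map of free splittings of $\Gamma$ rel~$\A$, and suppose that $d(S,T) \ge n\Delta$ for an integer $n \ge 1$. Then $S$ has natural edges $E_1,E_2$ in distinct orbits such that each of $f(E_1)$, $f(E_2)$ contains $2^{n-1}$ nonoverlapping subpaths that fully cross~$T$.
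\end{TOA}

They use it to show that the map from relative outer space to $\FS(\Gamma;\A)$ is coarsely Lipschitz, and to bound stable translation lengths of elements of $\Out(\Gamma;\A)$ from above. A strengthening is developed in \cite{HM3}, and the whole series is surveyed in \cite{HMO}. Our purpose is to give a short proof of the theorem.

\paragraph{Two over two.}
The proof in \cite[Section 5]{HM2} deals with all edges of $T$ at once. It first finds one natural edge of $S$ that crosses them all, by following the Kurosh ranks of the images of all natural edges through two interleaved fold processes. A second argument passes from edges of $T$ to natural edges. A third finds another natural edge of $S$, by following whole and partial preimages of a natural edge through two more phases of folding. We replace all of this with the following statement, in which $D$ is linear in $\abs{\A}$ and $\corank(\A)$.

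\begin{TOT}
Let $f \from S \to T$ be a foldable map with $d(S,T) \ge D$, and let $E',E''$ be natural edges of~$T$, not necessarily distinct. Then $S$ has natural edges $E_1,E_2$ in distinct orbits such that each of $f(E_1)$, $f(E_2)$ contains a translate of $E'$ and a translate of~$E''$.
\end{TOT}

Moving backwards along a fold path, each use of this lemma halves the number of natural edges needed to cover~$T/\Gamma$. Once a single edge suffices, each further use doubles the number of crossings. The lemma itself is easy to prove because it allows us to collapse all but one or two edge orbits of the range. The only complexity we then need is a count of edges and vertices. The resulting $\Delta$ has order $N \log N$, where $N = \abs{\A}+\corank(\A)$; the constant of \cite{HM2} has order~$N^3$.

\paragraph{Relation to earlier work.}
The proof assumes only elementary Bass--Serre theory \cite{Serre}, Grushko's theorem, and the fact that folding a tree yields a tree \cite{Stallings,BF91}. Several of its ideas are borrowed. The material of Section~\ref{SecStating} is standard, and can be found in \cite{HM13,HM1}. Folding red and blue edges in turn, under the control of a monotone complexity, comes from \cite[Lemma 5.2]{HM13} and \cite[Section 4.4]{HM1}; see also \cite[Lemma 4.1]{BF14}. Our Step~1 is a version of that argument with a more elementary complexity. The fold in Step~2 is a ``sewing needle fold'' of \cite{HM2}, and the statement of that step is a relative of \cite[Corollary 3.2.2]{BFH}. The doubling argument is that of \cite[Section 5.1]{HM2}. The halving argument appears in work of Charron-Bost and Schiper on communication networks \cite{CS}; see \cite[Lemma 5]{FNW}. Our contribution is the reduction to the \TOTL\ and the proof of that lemma from these ingredients.

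\medskip\noindent
\textbf{Sections~\ref{SecStating} and~\ref{SecRate}: Statement and an application.}
After reviewing folds and collapses we specify the constants. We then deduce that the hypothesis $d(S,T) \ge n\Delta$ can be replaced by $d(S,T) \ge 4n + C$.

\medskip\noindent
\textbf{Section~\ref{SecProof}: The proof.}
This section does not depend on Section~\ref{SecRate}.

\section{Stating the theorem}
\label{SecStating}

\subsection{Free splittings and natural edges}

Fix a group $\Gamma = A_1 * \cdots * A_I * B$, with each $A_i$ nontrivial and $B$ free of finite rank. The conjugacy classes of the $A_i$ form a \emph{free factor system} $\A$, with $\abs{\A}=I$ and with $\corank(\A)$ the rank of~$B$. As in \cite{HM2}, we assume that $\A \ne \{[\Gamma]\}$ and that $\Gamma$ is neither infinite cyclic nor infinite dihedral.

A \emph{free splitting} (always of $\Gamma$ rel~$\A$) is a simplicial tree $T$, not a point, with a minimal action of $\Gamma$ such that there are finitely many edge orbits, each edge has trivial setwise stabilizer, and each $A_i$ fixes a vertex. The vertices of $\FS(\Gamma;\A)$ are the free splittings up to equivariant homeomorphism. Two are adjacent if one is obtained from the other by collapsing each component of an invariant subforest to a point. We write $d$ for distance in the $1$-skeleton.

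A vertex of $T$ is \emph{natural} if it has valence at least~$3$ or nontrivial stabilizer. The natural vertices cut $T$ into \emph{natural edges}. These have trivial stabilizers, so distinct edges within one natural edge lie in distinct orbits. The word ``edge'' by itself always refers to the given simplicial structure. A \emph{path} is an embedded edge path, and two paths \emph{overlap} if they share an edge. A path \emph{fully crosses} $T$ if it contains a translate of every natural edge of~$T$.

The number of natural edge orbits of $T$ is at most
$$M = 3\corank(\A) + 2\abs{\A} - 3 .$$
To recall why, let $T/\Gamma$ have first Betti number $\beta$ and $p$ nontrivial vertex groups. Its other natural vertices have valence at least~$3$, so by an Euler characteristic count it has at most $3\beta+2p-3$ natural edges. Now kill the vertex groups that contain a conjugate of some~$A_i$. The result is a quotient of~$B$, and is the free product of a free group of rank $\beta$ with $q \ge p-\abs{\A}$ nontrivial groups. Grushko's theorem gives $\beta+q \le \corank(\A)$, and the bound follows.

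\subsection{Foldable maps, folds, and collapses}

Let $f \from S \to T$ be an equivariant simplicial map of free splittings that takes edges to edges. It is surjective, since $T$ is minimal. Because edge stabilizers in $T$ are trivial,
\begin{equation}\label{EqOrbits}
\text{distinct edges of $S$ with the same image lie in distinct orbits.}
\end{equation}
A \emph{turn} of $S$ is a pair of distinct edges at a common vertex. It is \emph{foldable} if the two edges have the same image. A locally injective map of trees is injective. So $f$ is injective on any path that takes no foldable turn, and $f$ is an isomorphism if $S$ has no foldable turn at all.

The map $f$ is \emph{foldable} if at every vertex of $S$ some turn is not foldable. In that case $f$ is injective on each natural edge. (In \cite{HM2} a foldable map may take an edge to a longer path. Subdividing $S$ reduces that situation to ours, without changing natural edges or distances.) If a foldable map is factored into surjective, equivariant simplicial maps $S \to U \to T$, then a nonfoldable turn of $S$ maps to a nonfoldable turn of~$U$, so both factors are foldable. The same then holds for all partial compositions in a longer factorization.

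\paragraph{Folds.}
Let $f$ be foldable, and let $e=[v,w]$, $e'=[v,w']$ be a foldable turn. To \emph{fold} this turn is to identify $\gamma e$ with $\gamma e'$, and $\gamma w$ with $\gamma w'$, for all $\gamma \in \Gamma$. The quotient $S'$ is a tree \cite{Stallings,BF91}, and $f$ factors as $S \to S' \to T$. Thus $S'$ has trivial edge stabilizers and no vertex of valence~$1$. It is minimal, because a vertex farthest from a proper invariant subtree would have valence~$1$. So $S'$ is a free splitting, and both factors are foldable. By \eqref{EqOrbits}, $S'$ has one edge orbit fewer than~$S$. Repeated folding, in any order, therefore terminates, and it terminates at~$T$.

Moreover $d(S,S') \le 2$. Indeed, fold only the halves of $e$ and $e'$ adjacent to~$v$. From the resulting splitting one obtains $S$ by collapsing the orbit of the folded half, and $S'$ by collapsing the orbits of the two remaining halves.

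\begin{lemma}\label{LemFactor}
Let $f \from S \to T$ be foldable, and let $a_1,\ldots,a_k$ be positive integers such that $d(S,T) \ge \sum_i (a_i+1)$. Then $f$ factors into foldable maps $S=S_0 \to \cdots \to S_k=T$ with $d(S_{i-1},S_i) \ge a_i$ for each~$i$.
\end{lemma}

\begin{proof}
For $k \ge 2$, fold until first reaching a splitting $S_1$ with $d(S,S_1) \ge a_1$. Then $d(S,S_1) \le a_1+1$, so induction applies to $S_1 \to T$.
\end{proof}

\paragraph{Collapses.}
Let $f \from S \to T$ be foldable and let $X$ be a nonempty invariant set of edges of~$T$. Form $T_X$ by collapsing every edge of $T$ not in~$X$, and $S_X$ by collapsing every edge of $S$ whose image is not in~$X$. These are free splittings, within distance~$1$ of $T$ and $S$ respectively.

\begin{lemma}\label{LemCollapse}
The induced map $S_X \to T_X$ is foldable. If $S \to S'$ folds two edges whose image is not in~$X$, then $S'_X \approx S_X$.
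\end{lemma}

\begin{proof}
Let $K \subset S$ be the subtree that collapses to a given vertex of~$S_X$. We need two edges leaving $K$ with distinct images. If some $\gamma \ne 1$ stabilizes~$K$, take any edge leaving $K$ and its translate by~$\gamma$, and use~\eqref{EqOrbits}. Otherwise $K$ contains at most one edge of each orbit, so it is finite. Starting at a vertex of~$K$, prolong a path in both directions, avoiding foldable turns, until each end has just left~$K$. The first and last edges of this path have distinct images.

The second statement holds because the fold only identifies points that are already identified in~$S_X$.
\end{proof}

\subsection{The constants}

We will prove the two statements of the introduction with
$$D = 12M+20, \qquad L = \lceil \log_2 M \rceil, \qquad \Delta = (L+1)(D+1).$$

\section{Application to the rate of growth}
\label{SecRate}

In this section we assume the case $n=1$ of the \TOAT.

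\begin{corollary}\label{CorRate}
The conclusion of the \TOAT\ holds whenever $n \ge 1$ and $d(S,T) \ge 4n + C$, where $C = 2\Delta+4L+7$.
\end{corollary}

\begin{proof}
Suppose that under a foldable map $P \to Q$ some edge $e$ has only one preimage. Then $P_{\Gamma e} \to Q_{\Gamma e}$ has no foldable turn, so it is an isomorphism and $d(P,Q) \le 2$. By Lemma~\ref{LemFactor} it follows that if $d(P,Q) \ge 4k$ then every edge of $Q$ has at least $2^k$ preimages.

Take $k=L+n+1$, and factor $f$ as $S \to P \to Q \to T$ with successive distances at least $\Delta$, $4k$,~$\Delta$. Some natural edge $E \subset Q$ has an image that fully crosses~$T$. Choose an edge $e \subset E$. Its preimages in $P$ lie in at least $2^k \ge 2^{n+1}M$ distinct orbits. So the image in $Q$ of some natural edge $E' \subset P$ contains $2^{n+1}$ translates of~$e$. This path has only two endpoints, so it contains at least $2^{n+1}-2 \ge 2^{n-1}$ whole translates of~$E$. Finally, two natural edges of $S$ in distinct orbits have images in $P$ that contain translates of~$E'$, and these two edges satisfy the conclusion.
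\end{proof}

\subparagraph{Remark.}
The Lipschitz and translation length bounds in \cite[Sections 3 and 4.2]{HM2} have multiplicative constant $\Delta/\log 2$. Using Corollary~\ref{CorRate} in those deductions replaces it by $4/\log 2$. For an earlier logarithmic distance estimate in the free splitting complex of a free group, see \cite[Section 2]{Ham}.

\section{Proving the theorem}
\label{SecProof}

We first reduce the theorem to the \TOTL, and then prove that lemma in three steps. Step~1 finds one arc of the domain whose image crosses two given edge orbits of the range. Step~2 finds two natural edges of the domain whose images cross one given edge. Step~3 composes these.

\subsection{Reducing to the \TOTL}

Given a foldable map, say that a natural edge $E$ of the domain is \emph{over} a natural edge $E'$ of the range if the image of $E$ contains a translate of~$E'$. This relation is transitive along any factorization of a foldable map.

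\begin{proof}[Proof of the \TOAT, assuming the \TOTL]
Since $n\Delta \ge (n+L)(D+1)$, Lemma~\ref{LemFactor} factors $f$ as
$$S = S_0 \to S_1 \to \cdots \to S_n \to \cdots \to S_{n+L} = T$$
with $d(S_{i-1},S_i) \ge D$ for all~$i$. So the \TOTL\ applies to each arrow.

\smallskip\emph{Halving.} Call a set of natural edges of $S_i$ a \emph{cover} if every natural edge of $T$ has a member of the set over it. The splitting $T$ has a cover of size at most $M \le 2^L$. Given a cover of size $s$ in~$S_i$, group its members into $\lceil s/2 \rceil$ pairs, repeating a member if $s$ is odd. For each pair choose a natural edge of $S_{i-1}$ that is over both members. This gives a cover in $S_{i-1}$ of size at most $\lceil s/2 \rceil$. After $L$ steps we reach a single natural edge $E \subset S_n$ whose image fully crosses~$T$.

\smallskip\emph{Doubling.} We claim, for $1 \le j \le n$, that $S_{n-j}$ has two natural edges in distinct orbits whose images in $T$ each contain $2^{j-1}$ nonoverlapping fully crossing subpaths. For $j=1$ take two natural edges, in distinct orbits, that are over~$E$. Suppose that $j<n$ and that $E',E'' \subset S_{n-j}$ satisfy the claim. Take natural edges $E_1,E_2 \subset S_{n-j-1}$, in distinct orbits, each over both $E'$ and~$E''$. The image of $E_i$ in $S_{n-j}$ contains translates of $E'$ and~$E''$, and these do not overlap. Since $E_i$ embeds in~$T$, their images in $T$ do not overlap either, and together they supply $2^j$ subpaths. This proves the claim, and the case $j=n$ is the theorem.
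\end{proof}

\subsection{Step 1: One arc over two edges}

Any invariant set of vertices that includes the natural vertices cuts a free splitting into paths, which we call \emph{arcs}. Each arc lies in a natural edge and has trivial stabilizer.

\begin{lemma}\label{LemOneOverTwo}
Let $f \from S \to T$ be foldable, let $S$ be cut into $m$ orbits of arcs, and let $r,b$ be edges of $T$ in distinct orbits. If $d(S,T) > 2m+6$, then the image of some arc contains both a translate of $r$ and a translate of~$b$.
\end{lemma}

\begin{proof}
Suppose that there is no such arc. Let $X = \Gamma r \cup \Gamma b$. By Lemma~\ref{LemCollapse} the map $S_X \to T_X$ is foldable. In any splitting $U$ obtained by folding it, color an edge \emph{red} or \emph{blue} according as it maps to $\Gamma r$ or to~$\Gamma b$. The two edges of a foldable turn have the same color. Call a vertex \emph{plain} if its stabilizer is trivial and all of its edges have the same color, and define
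$$c(U) = \#\{\text{orbits of edges of $U$}\} - \#\{\text{orbits of plain vertices of $U$}\}.$$
Plain vertices have valence at least $2$ in~$U/\Gamma$, so $c(U) \ge 0$. By our supposition each arc of $S$ becomes in $S_X$ either a point or a path of one color, and the interior vertices of that path are plain. Hence $c(S_X) \le m$.

\begin{description}
\item[Claim:] If $U \to U'$ folds a turn of one color then $c(U') \le c(U)$. If equality holds, and $U$ has no foldable turn of the other color, then neither does~$U'$.
\end{description}

Say the turn $[v,w]$, $[v,w']$ is red. The fold removes one edge orbit. A vertex outside $\Gamma w \cup \Gamma w'$ is identified with no other vertex, so it keeps its stabilizer and its set of incident colors. Up to exchanging $w$ and $w'$ there are three cases.

\emph{Case 1: Neither $w$ nor $w'$ is plain.} No plain orbit is lost, so $c$ decreases strictly.

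\emph{Case 2: $w'$ is plain and $w \in \Gamma w'$.} At most one plain orbit is lost, so $c$ does not increase. The vertices that get identified meet only red edges.

\emph{Case 3: $w'$ is plain and $w \notin \Gamma w'$.} Since $\Stab(w')$ is trivial, the other vertices identified with $w$ are exactly those of $\Stab(w)\,w'$, and these meet only red edges. So the image of $w$ has the same stabilizer and the same incident colors as~$w$. Exactly one plain orbit is lost, and $c$ is unchanged.

In Cases 2 and~3 no two vertices incident to blue edges are identified. Every blue turn of $U'$ therefore comes from a blue turn of~$U$, which proves the claim.

\smallskip
Now let $U_0=S_X$. For $j \ge 1$ obtain $U_j$ from $U_{j-1}$ by folding turns of a single color, red for odd $j$ and blue for even~$j$, until no foldable turn of that color remains. Collapsing the edges of that color in $U_{j-1}$ and in $U_j$ gives the same splitting, by Lemma~\ref{LemCollapse}. So $d(U_{j-1},U_j) \le 2$.

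The integers $c(U_1) \ge \cdots \ge c(U_{m+2})$ lie in $[0,m]$, so $c(U_{j-1})=c(U_j)$ for some $j$ with $2 \le j \le m+2$. Say that red was folded at stage~$j$. Then $U_{j-1}$ has no blue foldable turn, and by the claim neither does~$U_j$. As $U_j$ has no red foldable turn either, $U_j \approx T_X$. Thus $d(S,T) \le 1 + 2(m+2) + 1 = 2m+6$, contrary to hypothesis.
\end{proof}

\subsection{Step 2: Two natural edges over one edge}

\begin{lemma}\label{LemTwoOverOne}
If $f \from S \to T$ is foldable and $d(S,T) \ge 5$, then each edge $e$ of $T$ lies in the images of two natural edges of $S$ that are in distinct orbits.
\end{lemma}

\begin{proof}
Let $X=\Gamma e$, and suppose that every edge mapping to $X$ lies in a translate of one natural edge~$E$. We show that the foldable map $h \from S_X \to T_X$ is an isomorphism or a single fold. This gives $d(S,T) \le 1+2+1$, a contradiction.

The image of $E$ in $S_X$ is a path $e_1 \cdots e_k$, with $e_i = [v_{i-1},v_i]$, that contains exactly one edge of each orbit. The vertices $v_1,\ldots,v_{k-1}$ have valence~$2$ and trivial stabilizer, and the turns at these vertices are not foldable. If $h$ is not an isomorphism then it has a foldable turn at a translate of $v_0$ or~$v_k$. By \eqref{EqOrbits} its two edges are in distinct orbits. So $k \ge 2$, and after translation the turn is $\{te_1,e_k\}$ for some $t \in \Gamma$ with $tv_0=v_k$. In particular $S_X/\Gamma$ is a circle.

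Let $j$ be the largest integer with $1 \le j \le k/2$ such that $h(te_i)=h(e_{k+1-i})$ for all $i \le j$. Fold these $j$ pairs in order, obtaining a splitting~$U$. On vertices, these folds identify $\gamma t v_i$ with $\gamma v_{k-i}$ for $1 \le i \le j$ and $\gamma \in \Gamma$. So $U/\Gamma$ is a segment of $j$ edges, with a loop of $k-2j$ edges attached at one end if $k>2j$. Up to translation, every turn of $U$ is of one of the following kinds.
\begin{enumerate}
\item A turn at the image of~$v_0$, or at the image of $v_j$ when $k=2j$. These vertices have valence~$1$ in~$U/\Gamma$, so the turn is not foldable, by~\eqref{EqOrbits}.
\item The image of a turn $\{e_i,e_{i+1}\}$. This is not foldable, as noted above.
\item The image of $\{te_{j+1},e_{k-j}\}$, when $k>2j$. This is not foldable, by \eqref{EqOrbits} if $k=2j+1$ and by maximality of $j$ if $k \ge 2j+2$.
\end{enumerate}
Hence $U \to T_X$ is a simplicial isomorphism. But $U$ has $k-j \ge j$ edge orbits and $T_X$ has only one. So $j=1$, and $h$ is a single fold.
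\end{proof}

\subsection{Step 3: Two natural edges over two natural edges}

It remains to choose the arcs of Step~1 so that crossing an edge forces crossing a whole arc, or a whole natural edge.

\begin{proof}[Proof of the \TOTL]
If $E'$ and $E''$ are in the same orbit we may assume $E'=E''$. Subdivide $T$, and $S$ with it, so that every natural edge of $T$ contains at least two edges. Orient $E'$ and~$E''$, in the same way if they are equal. Let $r$ be the first edge of $E'$ and $b$ the last edge of~$E''$. Then $r$ and $b$ lie in distinct orbits. By Lemma~\ref{LemFactor} we can factor $f$ as
$$S \xrightarrow{\ g\ } U \xrightarrow{\ h\ } T, \qquad d(S,U) \ge 5, \quad d(U,T) \ge 12M+13 .$$

The connected graph $S/\Gamma$ has at most $M+1$ natural vertices. So cutting the natural edges of $U$ at the images of the natural vertices of $S$ yields at most $2M+1$ orbits of arcs. Cut each of these again at the first and the last of its vertices, if any, that $h$ maps to natural vertices of~$T$. Now $U$ is cut into $m \le 6M+3$ orbits of arcs, and every arc $\alpha$ satisfies:
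\begin{itemize}
\item[(a)] no natural vertex of $S$ maps to the interior of $\alpha$;
\item[(b)] $h(\alpha)$ is either a union of natural edges or a subpath of one natural edge.
\end{itemize}

Since $d(U,T) > 2m+6$, Lemma~\ref{LemOneOverTwo} provides an arc $\alpha$ such that $h(\alpha)$ contains translates of $r$ and~$b$. Then $h(\alpha)$ contains translates of $E'$ and~$E''$. This is clear in the first alternative of~(b). In the second alternative we must have $E'=E''$, and $h(\alpha)$ contains both end edges of a translate of~$E'$, hence all of that translate.

Apply Lemma~\ref{LemTwoOverOne} to $g$ and any edge of~$\alpha$. We get natural edges $E_1,E_2 \subset S$ in distinct orbits such that each path $g(E_i)$ overlaps~$\alpha$. The interior of $\alpha$ contains no branch point of~$U$, and by (a) it contains no endpoint of~$g(E_i)$. Therefore $g(E_i) \supset \alpha$, and $f(E_i) \supset h(\alpha)$ contains translates of $E'$ and~$E''$.
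\end{proof}

This completes the proof of the \TOAT.

\end{document}
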